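# Coherence of resource proof-structures: when pairs suffice to invert the Taylor expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of resource proof-structures is *glueable* if it lies in the Taylor expansion of one Multiplicative-Exponential Linear Logic (MELL) proof-structure. Guerrieri, Pellissier and Tortora de Falco characterized these sets by rewriting. They conjectured that a binary coherence relation suffices under a suitable geometric restriction. We prove the conjecture for a directed form of connectedness, *rootedness*. We also show that this is the weakest possible restriction among those closed under a simple local insertion. Ordinary connectedness is not enough: every finite simplicial complex occurs as the family of glueable sets of some approximants of connected proof-nets of one fixed type.

## 1 Introduction

**Coherence in the resource λ-calculus.** In linear logic [6], only the parts of a proof guarded by an exponential modality can be duplicated or discarded. The Taylor expansion lists all the ways to fix in advance how many copies of each such part are used. For a λ-term, the result is a set of resource λ-terms.

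Ehrhard and Regnier [5] showed that these sets are governed by a binary *coherence* relation: finitely many resource terms approximate a common λ-term as soon as any two of them do. Whole Taylor expansions are the maximal cliques of finite height (see [2], and [11] for call-by-value).

**From terms to proof-structures.** A MELL proof-structure $R$ is a graph with nested boxes. Copying the boxes yields a set $\mathcal T(R)$ of box-free graphs, the resource proof-structures [4]. The inverse Taylor expansion problem asks which sets $\Pi$ are contained in some $\mathcal T(R)$.

Pagani and Tasson [13] gave a nondeterministic polynomial procedure for finite cut-free sets with atomic axioms. Guerrieri, Pellissier and Tortora de Falco [8, 9] treated arbitrary sets. Their glueability criterion states that $\Pi$ lies in some $\mathcal T(R)$ exactly when some sequence of rewrite steps, applied to all of $\Pi$ at once, leads to the empty proof-structure.

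Both criteria are global, and Tasson [14] showed that no $k$-ary coherence can replace them in general. The version of her example in [8] relies on boxes with disconnected contents.

**The coherence conjecture.** It is conjectured in [8], and again in [9], that a binary coherence exists under a suitable geometric restriction. The conclusion of [8] points to connected boxes, by analogy with [7], where a connected proof-structure is recovered from a single element of its expansion. We know of no later progress on this question. We answer it with three results.

1. **The conjecture holds for rooted proof-structures** (Theorem 16). A set of rooted resource proof-structures, finite or infinite, is glueable if and only if it has bounded depth and its elements are pairwise coherent. The class contains the translations of simply typed resource λ-terms. It allows cuts, weakenings, empty bags and incorrect structures. For finite sets the test runs in deterministic polynomial time.
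2. **Rootedness is optimal** (Theorem 19). Take any class of MELL proof-structures closed under *grafting*, which inserts an application of a fresh variable on an edge. Its approximants admit a $k$-ary coherence for some $k$ if and only if all its members are rooted.
3. **The conjecture fails for ordinary connectedness** (Theorem 22). Even for cut-free connected proof-nets of one fixed type, and approximants without empty bags, the glueable subsets can form any finite simplicial complex.

## 2 Outline and technical issues

**Walking from the conclusions.** The inputs of a $?$-cell are unordered and may come from any depth. Hence two approximants cannot be compared by walking upwards through such a cell. A proof-structure is rooted when this move is never needed (Definition 6). Its cells then have addresses, as the nodes of a term do. The resulting orientation of edges is close to that of Lamarche's essential nets [12], but it uses no polarity.

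**Views.** The *view* of a copy of a box consists of its outermost layer, together with the outermost layers of the copies around it and the part outside all boxes. Coherence requires that equal positions carry equal views (Definition 12). The idea and the name come from innocent strategies [10].

Views can be defined for arbitrary proof-structures once some extra data are chosen, which gives a criterion for all sets (Proposition 14). In the rooted case there is a canonical choice. It may disagree with the boxes of the proof-structure being approximated, and the key point is that it works nonetheless (Lemma 15).

**Two readings of the conjecture.** One may restrict only the approximants, or also require the proof-structure that glues them to belong to the restricted class. Theorems 16 and 22 hold under both readings. Theorem 19 concerns the first.

## 3 Proof-structures and the Taylor expansion

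We use the syntax of [8] with arbitrary axioms, presented through a level function. Formulæ are given by
$$A,B ::= X \mid X^\bot \mid \mathbf 1 \mid \bot \mid A\otimes B \mid A \mathbin{⅋} B \mid {!A} \mid {?A},$$
with the usual involutive negation. Note that $A\neq A^\bot$.

**Definition 1 (module).** A *module* is a finite directed graph whose vertices are called *cells* and whose edges are typed by formulæ. Every edge has a source. The edges with no target are the *conclusions*. They are totally ordered, and the list of their types is the *type* of the module. Each cell has one of the following forms.

| cell | inputs | outputs |
|---|---|---|
| $\mathtt{ax}$ | none | $A$ and $A^\bot$ |
| $\mathtt{cut}$ | $A$ and $A^\bot$ | none |
| $\mathbf 1$, $\bot$ | none | $\mathbf 1$, resp. $\bot$ |
| $\otimes$, ⅋ | left $A$, right $B$ | $A\otimes B$, resp. $A \mathbin{⅋} B$ |
| $!$, $?$ | any number, unordered, of type $A$ | $!A$, resp. $?A$ |

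A *morphism* between modules of the same type maps cells to cells and edges to edges. It preserves labels, types, sources, targets, left and right inputs, and the $i$-th conclusion for each $i$.

**Definition 2 (boxing, proof-structure).** A *level* of a module is either the root $\ast$ or an input $x$ of a $!$-cell. In the second case that cell is denoted by $c_x$. A *boxing* is a map $\ell$ from cells to levels such that:

- **(B1)** taking $\ell(c_x)$ as the parent of $x$ makes the levels a tree with root $\ast$; we write $y\le x$ if $y$ is $x$ or an ancestor of $x$;
- **(B2)** the source of a conclusion has level $\ast$, and the source of a level $x\ne\ast$ has level $x$;
- **(B3)** if there is an edge from $u$ to $v$ and $v$ is not a $!$-cell, then $\ell(v)\le\ell(u)$, with equality unless $v$ is a $?$-cell.

The *layer* of $x$ is $\ell^{-1}(x)$. The *box* of $c_x$ is the set of cells of level $\ge x$. The *depth* of the boxing is the height of its tree.

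A *resource proof-structure* is a module. A *MELL proof-structure* is a module whose $!$-cells have exactly one input, together with a boxing. Both are considered up to isomorphism.

A morphism $f$ also acts on levels, with $f(\ast)=\ast$.

**Definition 3 (Taylor expansion [1, 8]).** Let $R$ be a MELL proof-structure with boxing $\ell$. A *thick subtree* $t=(\tau,h)$ is a finite rooted tree $\tau$ with a map $h$ to the tree of levels of $R$ that preserves the root and the parent relation. The *expansion* $R_t$ is the following module.

- Its cells are the pairs $(v,s)$, where $v$ is a cell of $R$ and $s$ is a node of $\tau$ with $h(s)=\ell(v)$.
- Each output $e$ of $v$ gives an output $(e,s)$ of $(v,s)$.
- If $e$ has target $w$, then $(e,s)$ has target $(w,s')$, where $s'\le s$ is the unique node with $h(s')=\ell(w)$.

Labels, types and orders are inherited from $R$. The *Taylor expansion* $\mathcal T(R)$ is the set of all the $R_t$.

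Forgetting $s$ gives a morphism $p\colon R_t\to R$, the *projection*. The non-root levels of $R_t$ are the edges $(h(s),s)$. We therefore identify the levels of $R_t$ with the nodes of $\tau$, so that $p$ acts on them as $h$. The map $(v,s)\mapsto s$ is a boxing of $R_t$ with tree $\tau$, called the *induced boxing*.

**Definition 4 (glueability).** A set $\Pi$ of resource proof-structures is *glueable* if $\Pi\subseteq\mathcal T(R)$ for some MELL proof-structure $R$. A class of resource proof-structures is *$k$-coherent* if a finite subset $\Pi$ of it is glueable whenever all subsets of $\Pi$ with at most $k$ elements are.

The terminology is justified by the main theorem of [8], but our proofs do not use that theorem.

**Remark 5 (filling boxes).** As noted in [9], every type is inhabited once cuts are allowed. We use the following proof-structure $\Omega_A$. It has two axioms, whose outputs $A^\bot$ enter one $?$-cell. This cell is cut against a $!$-cell whose box contains only the second axiom. The output $A$ of the first axiom is the conclusion. To *fill* a $!$-cell of type $!A$ without inputs is to give it a box containing $\Omega_A$.

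In [8] a box may instead contain a *daimon*, a cell with arbitrary outputs, of which no resource proof-structure takes a copy. The content of a box that no element of $\Pi$ copies can be replaced at will. So allowing daimons does not change which sets are glueable.

If all outermost such boxes receive daimons, every other cell of $R$ has a copy in $\Pi$. The gluing is then cut-free, or has atomic axioms, whenever all elements of $\Pi$ have that property.

## 4 Means of access: rooted proof-structures and their views

**Definition 6 (steps, rootedness).** An edge from $u$ to $v$ allows:

- a *forward step* from $u$ to $v$, unless $v$ is a $!$-cell;
- a *backward step* from $v$ to $u$, unless $v$ is a $!$-cell or a $?$-cell.

The *entries* of $\ast$ are the sources of the conclusions. The *entry* of a level $x\neq\ast$ is its source. Let $N(x)$ be the set of cells reachable from an entry of $x$ by zero or more steps.

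A boxing $\ell$ is *rooted* if $v\in N(\ell(v))$ for every cell $v$. A MELL proof-structure is *rooted* if its boxing is. A resource proof-structure is *rooted* if it admits a rooted boxing.

The sets $N(x)$ depend on the module only.

**Lemma 7 (steps).**

1. For any boxing $\ell$, a step from $u$ to $v$ satisfies $\ell(v)\le\ell(u)$. Hence the cells of $N(x)$ have level $\le x$.
2. A morphism $f$ maps the steps from $u$ bijectively onto the steps from $f(u)$. Hence $f(N(x))=N(f(x))$.
3. Two morphisms that agree on a cell agree on its outputs and on all cells reachable from it.

*Proof.* Point 1 follows from (B2) and (B3).

A step from $u$ uses either an output of $u$ or, when $u$ is a cut, $\otimes$ or ⅋, an input of $u$. The outputs of a cell are told apart by their types. The inputs in question are told apart by their types or by the left-right order. So $f$ maps these edges bijectively to the corresponding edges of $f(u)$, in a way that depends only on $f(u)$. Finally, $f$ preserves conclusions and the labels of targets. Points 2 and 3 follow. ∎

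**Lemma 8 (canonical boxing).** A module has at most one rooted boxing. In polynomial time one can decide whether it exists and compute it. If $R$ is rooted, the induced boxing of every $R_t$ is rooted.

*Proof.* By Lemma 7.1, in a rooted boxing the layer of $x$ is $N(x)\setminus\bigcup_{y<x}N(y)$. The children of $x$ are the inputs of the $!$-cells in this layer. These two facts determine the boxing, starting from the root. The algorithm follows them, stops if a cell is assigned twice, and checks the result.

Let $R$ be rooted and let $(v,s)$ be a cell of $R_t$. Since $v\in N(h(s))$, Lemma 7 gives a cell $(v,s')\in N(s)$ with $s'\le s$. As $h(s')=h(s)$, we have $s'=s$. ∎

The *depth* of a rooted resource proof-structure is the depth of this canonical boxing.

**Example 9.** Girard's translation of a simply typed λ-term or resource λ-term is rooted. Start from the output of a subterm.

- For a variable, we are at its axiom.
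- For an abstraction, backward steps from its ⅋-cell reach the body and the $?$-cell of the bound variable, even if that variable is unused.
- For an application, steps from its axiom reach its $\otimes$-cell, the $!$-cell of the argument, the cut and then the function.

The $?$-cells of free variables are entries of $\ast$, and the same induction applies inside each argument.

Rootedness does not imply correctness. The proof-structure $\Omega_A$ is rooted. So is every module without exponential cells that has a conclusion in each connected component.

To treat arbitrary proof-structures at the same time, we allow extra starting points.

**Definition 10 (anchoring, view).** An *anchoring* of a module is a boxing together with, for each level $x$, a list of distinct cells of its layer, the *anchors* of $x$. Every cell of the layer must be reachable from an entry or an anchor of $x$. An *anchored morphism* $f$ commutes with the boxings and maps the list of anchors of each $x$ to that of $f(x)$.

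Let $\ast=x_0<\dots<x_k=x$ be the branch leading to $x$.

- The *view* $V(x)$ consists of the cells in the layers of $x_0,\dots,x_k$, with all their outputs. Its *top layer* is the layer of $x$.
- For $k\ge1$, the *position* of $x$ is the pair $(V(x_{k-1}),c_x)$.

By (B2), (B3) and Lemma 7.1, $V(x)$ is an anchored module with the same conclusions. Its levels are exactly $x_0,\dots,x_k$, so its $!$-cells have at most one input. Isomorphisms of views are understood to be anchored. Isomorphisms of positions must also preserve the distinguished cell.

A rooted boxing is the same thing as an anchoring without anchors. Unless stated otherwise, rooted proof-structures carry this anchoring.

**Lemma 11 (rigidity).** Let $f,g$ be morphisms from a view $V$ to a module $M$ whose $!$-cells have at most one input. Suppose that $V$ has no anchors, or that $M$, $f$ and $g$ are anchored. Then $f=g$.

*Proof.* We show by induction on $i$ that $f$ and $g$ agree on the layer of $x_i$.

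First, $f(x_i)=g(x_i)$. This is trivial for $i=0$. For $i>0$, the maps agree on $c_{x_i}$, whose image has only one input.

Hence they agree on the entries and the anchors of $x_i$. By Lemma 7.3 they agree on its layer and on the outputs of that layer. ∎

## 5 Coherence of rooted resource proof-structures

**Definition 12 (coherence).** Two anchored resource proof-structures $\rho,\rho'$ are *coherent* if:

- their views at $\ast$ are isomorphic;
- whenever a level of $\rho$ and a level of $\rho'$ have isomorphic positions, they have isomorphic views.

A *clique* is a set in which any two elements, distinct or not, are coherent.

As in the λ-calculus, coherence is not reflexive. For a normal resource term, a layer is a head $\lambda \vec z.\,y[\,]\cdots[\,]$, and we recover the requirement of [5] that heads at the same position be equal.

**Proposition 13 (gluing).** A clique $\Pi$ of bounded depth is contained in some $\mathcal T(R)$. If its elements have no anchors, $R$ can be chosen rooted.

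*Proof.* We may assume $\Pi\neq\emptyset$. By Lemma 11, isomorphic views are uniquely isomorphic, so we identify them. These identifications respect the inclusions $V(y)\subseteq V(x)$ for $y\le x$.

Let $\mathcal V$ be the set of views of the elements of $\Pi$. By coherence, it contains one view at $\ast$ and at most one view at each position. Taking $V(x_{k-1})$ as the parent of $V(x_k)$ therefore makes $\mathcal V$ a tree. The children of a view correspond injectively to $!$-cells of its top layer. The tree is finitely branching and has bounded height, so it is finite.

Let $M$ be the union of the views in $\mathcal V$, each glued to its parent along the inclusion. Thus each view contributes its top layer and the outputs of that layer. The inputs of a non-exponential cell come from its own layer, so $M$ is a module.

An input of a $!$-cell $c$ in the top layer of $V$ can only be contributed by the view at position $(V,c)$. So $c$ has at most one input, and the levels of $M$ correspond to the elements of $\mathcal V$. Sending each cell to the view that contributed it is a boxing with tree $\mathcal V$. Indeed, (B2) and (B3) concern one edge at a time, and they hold in the view that contributed that edge.

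Fill the $!$-cells of $M$ that have no input, and call the result $R$. If there are no anchors, $R$ is rooted, because the views and the $\Omega_A$ are.

Let $\rho\in\Pi$. Take its tree of levels as $\tau$ and set $h(x)=V(x)$. This is a thick subtree $t$ for $R$. For each $x$, the cells $(v,x)$ of $R_t$ and their outputs correspond to the top layer of $V(x)$ and its outputs, that is, to the layer of $x$ in $\rho$ and its outputs. An edge of $\rho$ from the layer of $x$ to the layer of $y\le x$ belongs to $V(x)$ and ends in the top layer of $V(y)$. So targets correspond too, and $R_t\cong\rho$. ∎

This already gives a criterion for arbitrary sets, at the price of choosing anchorings.

**Proposition 14 (arbitrary sets).** For any set $\Pi$ of resource proof-structures, the following are equivalent:

1. $\Pi$ is glueable;
2. there is $d$ such that every finite subset of $\Pi$ lies in the Taylor expansion of a MELL proof-structure of depth at most $d$;
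3. the elements of $\Pi$ can be anchored so as to form a clique of bounded depth.

*Proof.* The implication $1\Rightarrow2$ is trivial, and $3\Rightarrow1$ is Proposition 13.

For $2\Rightarrow3$, let $R$ have depth at most $d$. Anchor it by listing all the cells of each layer. Each expansion inherits an anchoring of depth at most $d$. Its projection is anchored and restricts to isomorphisms $V(x)\cong V(p(x))$.

Suppose that levels $x,x'$ of two expansions, with projections $p,p'$, have positions isomorphic via $\varphi$. Lemma 11 gives $p=p'\varphi$ on the domain of $\varphi$. So $p(c_x)=p'(c_{x'})$, hence $p(x)=p'(x')$ and $V(x)\cong V(x')$.

Thus every finite subset of $\Pi$ can be anchored as a clique of depth at most $d$. Each element has finitely many anchorings, and each constraint involves at most two elements. Compactness of a product of finite sets gives 3. ∎

For rooted sets the choice can be removed. In the next lemma $R$ need not be rooted, so the induced boxing of an expansion may differ from its canonical boxing.

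**Lemma 15 (invariance).** Let $R$ be any MELL proof-structure, and let $\rho,\rho'\in\mathcal T(R)$ be rooted. With their canonical boxings and no anchors, $\rho$ and $\rho'$ are coherent. Their depth is at most the number of $!$-cells of $R$.

*Proof.* Write $\rho=R_t$, with projection $p$, induced boxing $\mu$ and canonical boxing $\ell$. The two boxings have the same set of levels. Let $x_0<\dots<x_k$ be a branch for $\ell$, and put $D_k=\{x_0,\dots,x_k\}$. The cells of $V(x_k)$ are those of $N(x_0)\cup\dots\cup N(x_k)$.

We prove by induction on $k$ that:

- **(a)** $D_k$ is closed under taking parents for $\mu$, and $p$ is injective on $D_k$;
- **(b)** $\mu$ maps the cells of $V(x_k)$ into $D_k$, and $p$ is injective on $V(x_k)$.

First, (a) implies (b). If $v\in N(x_i)$, then $\mu(v)$ is $x_i$ or a $\mu$-ancestor of it, by Lemma 7.1. So $\mu(v)\in D_k$. Now $p(\mu(v))$ is the level of $p(v)$ in $R$. By (a), $p(v)$ therefore determines $\mu(v)$, and hence $v=(p(v),\mu(v))$. Injectivity on edges follows, since the outputs of a cell have distinct types.

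Statement (a) is trivial for $k=0$. Let $k\geq 1$. The cell $c_{x_k}$ belongs to $V(x_{k-1})$, so the $\mu$-parent of $x_k$ is in $D_{k-1}$. Suppose $p(x_k)=p(x_i)$ with $i<k$. Then $i\ge1$ and $p(c_{x_k})=p(c_{x_i})$. Both cells belong to $V(x_{k-1})$, so they are equal. But $\ell$ sends them to $x_{k-1}$ and $x_{i-1}$, a contradiction. This completes the induction.

The bound on the depth follows from (a). By (b) and Lemma 7.2, $p$ is an isomorphism of modules from $V(x_k)$ onto the part of $R$ made of the cells
$$N(p(x_0))\cup\dots\cup N(p(x_k))$$
and their outputs. The same holds for $\rho'$ and its projection $p'$. In particular, the two views at $\ast$ have the same image.

Let $x$ and $x'$ have positions isomorphic via $\varphi$. Lemma 11 gives $p=p'\varphi$ on the domain of $\varphi$. So the views of their parents have the same image, and $p(c_x)=p'(c_{x'})$. Hence $p(x)=p'(x')$, and $V(x)$ and $V(x')$ have the same image too.

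Views with the same image are isomorphic as modules. Since they are rooted, the isomorphism preserves their boxings, by Lemma 8. ∎

**Theorem 16 (coherence criterion).** Let $\Pi$ be a set of rooted resource proof-structures. The following are equivalent:

1. $\Pi$ is glueable;
2. $\Pi$ has bounded depth, and $\{\rho,\rho'\}$ is glueable for all $\rho,\rho'\in\Pi$;
3. $\Pi$ is a clique of bounded depth;
4. $\Pi\subseteq\mathcal T(R)$ for some rooted MELL proof-structure $R$.

*Proof.* Lemma 15 gives $1\Rightarrow2$ and $2\Rightarrow3$. Proposition 13 gives $3\Rightarrow4$, and $4\Rightarrow1$ is trivial. ∎

The bound on the depth is automatic for finite sets. It cannot be dropped for infinite ones: the translations of $f[\,]$, $f[f[\,]]$, $f[f[f[\,]]],\dots$ form a clique of unbounded depth.

**Corollary 17 (decision, maximal cliques).**

1. Glueability of a finite set of rooted resource proof-structures is decidable in polynomial time.
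2. The map $\mathcal T$ is a bijection from rooted MELL proof-structures to those maximal cliques of rooted resource proof-structures that have bounded depth.

*Proof.* 1. Compute the canonical boxings by Lemma 8. There is one view per level. The traversal in the proof of Lemma 11 produces the only candidate isomorphism between two views. So Definition 12 can be checked in polynomial time.

2. Let $R$ be rooted. By Lemma 8 and Theorem 16, $\mathcal T(R)$ is a clique of bounded depth, and its views are those of $R$. Distinct levels of $R$ have non-isomorphic views, by Lemma 11 applied to the inclusions into $R$. So the construction of Proposition 13 rebuilds $R$ from $\mathcal T(R)$, and $\mathcal T$ is injective.

Suppose $\mathcal T(R)\cup\{\rho\}$ is a clique. Every $!$-cell of $R$ has an input. Hence, by induction along branches, every view of $\rho$ is a view of $R$. The construction applied to this clique again yields $R$, so $\rho\in\mathcal T(R)$. This proves maximality.

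Conversely, a maximal clique of bounded depth is contained in a clique $\mathcal T(R)$ with $R$ rooted, and so equals it. ∎

## 6 Optimality of rootedness

Small classes can be coherent by accident, so an optimality statement needs a closure condition. We use a single operation. In term notation it replaces a subterm $M$ by $f\,M\,(!\star)$, where $f$ is a fresh variable that uses $M$ linearly and $\star$ is the unit.

**Definition 18 (grafting, stable class).** Let $e$ be an edge of type $A$, with source $u$, in a MELL proof-structure. *Grafting* on $e$ adds:

- an axiom $a$, which replaces $u$ as the source of $e$;
- a $\otimes$-cell $m$, whose left input is a new edge of type $A$ from $u$ and whose right input is the output $A^\bot$ of $a$;
- a $!$-cell $b$, the *probe*, whose box contains a single $\mathbf 1$-cell;
- a $\otimes$-cell $m'$, with left input from $m$ and right input from $b$;
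- a $?$-cell with one input, from $m'$, whose output is a new last conclusion.

The cells $a,m,b,m'$ get the level of $u$, and the $?$-cell gets level $\ast$.

A class $\mathcal C$ of MELL proof-structures is *stable* if it is closed under grafting. We write $\mathcal T(\mathcal C)=\bigcup_{R\in\mathcal C}\mathcal T(R)$.

Geometrically, grafting subdivides an edge and attaches a tree to it. It preserves cut-freeness and the connectedness of the contents of boxes. It also preserves being the translation of a sequent calculus proof, with or without mix or weakening: the new $?$-formula can be carried through every later rule. These properties, and their conjunctions, therefore define stable classes.

Rooted proof-structures form a stable class too. Indeed, $u,a,m,b,m'$ are reachable from one another, and the two other new cells are entries.

**Theorem 19 (optimality).** For a stable class $\mathcal C$, the following are equivalent:

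1. every member of $\mathcal C$ is rooted;
2. $\mathcal T(\mathcal C)$ is $2$-coherent;
3. $\mathcal T(\mathcal C)$ is $k$-coherent for some $k$.

In particular, the rooted proof-structures form the largest stable class whose approximants admit a coherence relation of finite arity.

*Proof.* Lemma 8 and Theorem 16 give $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. The implication $3\Rightarrow1$ is proved in Appendix A. ∎

The idea of the last implication is that an unreachable part of a layer can be moved into the box of any probe of that layer. Each approximant rules out some of these boxes, and arbitrarily many approximants may be needed to rule out all of them.

## 7 Connected proof-nets

The proof of Theorem 19 glues small subsets by means of disconnected boxes. One could still hope for a coherence relation if the gluing proof-structures were required to be connected too. We now exclude this.

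By a *connected proof-net* we mean the translation of a sequent calculus proof that uses only atomic axioms, exchange, $\otimes$, ⅋, dereliction, contraction and promotion. The narrowness of this class makes the result stronger. Fix an atom $X$ and put
$$P={!X}\otimes{?X},\qquad Q={?X^\bot}\otimes{?X^\bot},\qquad \Gamma=({!?X},\ {!X},\ {?P},\ {?Q}).$$

**The approximants.** Let $n\ge2$ and $J\subseteq\{1,\dots,n\}$. The resource proof-structure $\rho_J$ has $!$-cells $b_0,\dots,b_n$, $\otimes$-cells $m_1,\dots,m_{n-1}$, and $?$-cells $w_0,\dots,w_{n-1},w_P,w_Q$.

- Its conclusions, of type $\Gamma$, are the outputs of $b_0,b_n,w_P,w_Q$.
- The only input of $b_0$ comes from $w_0$.
- The cell $m_i$ has left input $!X$ from $b_i$ and right input $?X$ from $w_i$. Its output enters $w_P$.

For $1\le i\le n$, the cells $w_{i-1}$ and $b_i$ are joined by two *$i$-links* if $i\in J$, and by one otherwise. An $i$-link consists of five new cells $u,u',r,a',a$:
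$$w_{i-1}\xleftarrow{\ X\ }u\xrightarrow{\ X^\bot\ }u'\xrightarrow{\ ?X^\bot\ }r\xleftarrow{\ ?X^\bot\ }a'\xleftarrow{\ X^\bot\ }a\xrightarrow{\ X\ }b_i .$$
Here $u,a$ are axioms and $u',a'$ are $?$-cells with one input. The cell $r$ is a $\otimes$-cell whose left input comes from $u'$ and whose output enters $w_Q$.

Every exponential cell of $\rho_J$ has an input. Moreover $\rho_J$ is acyclic and connected in the sense of Danos and Regnier [3]: it has no ⅋-cell, and keeping one input of each $?$-cell always leaves a tree. Indeed, $w_P$ and $w_Q$ become leaves, and the cycle formed by two $i$-links is broken at $w_{i-1}$.

**The proof-nets.** For $1\le j\le n$, let $R_j$ be the module $\rho_\emptyset$ with the following boxes.

- For $i\geq1$ and $i\ne j$, the box of $b_i$ is the whole $i$-link.
- The box of $b_j$ contains only the axiom $a$ of the $j$-link.
- The box of $b_0$ contains $w_0$ and the axiom $u$ of the $j$-link. For each $1\le i<j$ it also contains $b_i,m_i,w_i$ and the $i$-link.

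The content of each box is a tree in which every $?$-cell has exactly one input.

**Lemma 20 (gluing chains).** $R_j$ is a connected proof-net, and $\rho_J\in\mathcal T(R_j)$ whenever $j\notin J$.

*Proof.* For the second claim, take two copies of the box of $b_i$ for $i\in J$, and one copy of every other box.

For the first, let $\Delta,\Delta'$ range over lists of formulæ $?P$ and $?Q$. An axiom and derelictions give proofs $\alpha$ of $\vdash{?X^\bot},X$ and $\beta$ of $\vdash{?X},{?X^\bot}$. Tensoring $\beta$ with $\alpha$, then applying a dereliction and a promotion, gives a proof $\gamma$ of $\vdash{?X},{?Q},{!X}$. This is a link inside its box.

A tensor and a dereliction *chain* proofs of $\vdash C,\Delta,{!X}$ and $\vdash{?X},\Delta',D$ into a proof of $\vdash C,\Delta,\Delta',{?P},D$.

Chain $j-1$ copies of $\gamma$ and then $\beta$, and promote the first formula. This proves $\vdash{!?X},\Delta,{?X^\bot}$. Tensor it with the promotion of $\alpha$ and apply a dereliction, to get $\vdash{!?X},\Delta,{?Q},{!X}$. Chain this with $n-j$ copies of $\gamma$, and contract. Both $?P$ and $?Q$ occur, since $n\ge2$. The resulting proof of $\vdash\Gamma$ translates to $R_j$. ∎

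**Lemma 21 (overlapping boxes).** If the sets in a family $\mathcal J$ cover $\{1,\dots,n\}$, then $\{\rho_J\mid J\in\mathcal J\}$ is not glueable.

*Proof.* Suppose all these $\rho_J$ lie in $\mathcal T(R)$, where $R$ is any MELL proof-structure, with boxing $\ell$.

*The projections agree.* Every $!$-cell of $\rho_J$ has an input. So, in its thick subtree $(\tau,h)$, for every node $s$ and every level $y\ge h(s)$ there is $s'\ge s$ with $h(s')=y$. It follows that a $?$-cell of $\rho_J$ has at least as many inputs as its image. In particular, the image of a cell $u'$ has exactly one input.

The image of $b_n$ is the source of the second conclusion of $R$. Given the image of $b_i$ with $i\geq1$, the images of the cells of any $i$-link are forced:

- that of $a$, because the image of $b_i$ has one input;
- those of $a',r,u'$, by following steps;
- that of $u$, because the image of $u'$ has one input.

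The images of $w_{i-1}$, of $m_{i-1}$ if $i>1$, and of $b_{i-1}$ are then forced too. By downward induction, none of these images depends on $J$ or on the chosen link. Denote them by $\bar b_i,\bar w_i,\bar u_i$ and so on. Let $x_i$ be the input of $\bar b_i$.

*A doubled link lies inside its box.* Fix $i\ge1$ and choose $J\in\mathcal J$ containing $i$. The axioms $a$ of the two $i$-links of $\rho_J$ are cells $(\bar a_i,s_1)$ and $(\bar a_i,s_2)$. The nodes $s_1,s_2$ lie over $x_i$ and have the same parent.

If $\ell(\bar a'_i)<x_i$, the outputs $X^\bot$ of these two axioms would have the same target, which is false. So $\bar a'_i$, $\bar r_i$ and $\bar u'_i$ have level $x_i$, and
$$\ell(\bar u_i)\ge x_i\qquad(1\le i\le n).$$

*The box of $\bar b_0$ cannot end.* We have $\ell(\bar w_0)=x_0$. Suppose $\ell(\bar w_{i-1})\ge x_0$. Then $\ell(\bar u_i)\ge x_0$ by (B3), so $x_0$ and $x_i$ are comparable. They are distinct, since their types are $?X$ and $X$. As $x_0$ is a child of the root, we get $x_i>x_0$, that is, $\ell(\bar b_i)\ge x_0$.

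For $i<n$ this gives $\ell(\bar w_i)=\ell(\bar b_i)\ge x_0$, and the induction continues. For $i=n$ it contradicts $\ell(\bar b_n)=\ast$. ∎

A *simplicial complex* on a set $I$ is a family of subsets of $I$ that contains the singletons and is closed under taking subsets.

**Theorem 22 (universality).** Let $\Sigma$ be a simplicial complex on a finite non-empty set $I$. There are resource proof-structures $(\sigma_v)_{v\in I}$ of type $\Gamma$ such that, for every $F\subseteq I$:

- if $F\in\Sigma$, then $\{\sigma_v\mid v\in F\}$ lies in the Taylor expansion of a connected proof-net;
- if $F\notin\Sigma$, then it lies in the Taylor expansion of no MELL proof-structure.

Each $\sigma_v$ is cut-free, has atomic axioms, is acyclic and connected in the sense of Danos and Regnier, and has no exponential cell without inputs.

*Proof.* List the members of $\Sigma$, including $\emptyset$, as $F_1,\dots,F_n$. Then $n\ge2$. Put $J(v)=\{i\mid v\notin F_i\}$ and $\sigma_v=\rho_{J(v)}$.

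An index $j$ lies outside $\bigcup_{v\in F}J(v)$ exactly when $F\subseteq F_j$. Such a $j$ exists exactly when $F\in\Sigma$. Apply Lemma 20 if it exists, and Lemma 21 otherwise. ∎

**Example 23.** Any $n-1$ of $\rho_{\{1\}},\dots,\rho_{\{n\}}$ approximate a common connected proof-net, but all $n$ together are not glueable. Hence no $k$-ary coherence solves the inverse Taylor expansion problem for any class that contains the connected proof-nets, under either reading of Section 2.

## 8 Conclusions and perspectives

**Connectedness and direction.** Section 7 exhibits an obstruction that involves neither erased nor disconnected boxes. Each approximant forbids one place where a box could end, and together they forbid all of them. Thus coherence does not follow from the connectedness of the contents of boxes. It does follow when each layer can be read from its entries without climbing a $?$-cell or entering another box.

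**The scope of optimality.** Theorem 19 is about stable classes and their whole Taylor expansions. Grafting adds a conclusion and may add a non-atomic axiom. So the theorem does not classify restrictions that fix the type, require atomic axioms, or constrain the number of copies of boxes.

When the gluing must itself belong to the class, we have settled the rooted class and all classes containing the connected proof-nets. We do not claim a classification of the remaining classes under that reading.

## References

1. P. Boudes. Thick subtrees, games and experiments. *TLCA*, 2009.
2. P. Boudes, F. He, M. Pagani. A characterization of the Taylor expansion of λ-terms. *CSL*, 2013.
3. V. Danos, L. Regnier. The structure of multiplicatives. *Archive for Mathematical Logic* 28, 1989.
4. T. Ehrhard, L. Regnier. Differential interaction nets. *Theoretical Computer Science* 364, 2006.
5. T. Ehrhard, L. Regnier. Uniformity and the Taylor expansion of ordinary lambda-terms. *Theoretical Computer Science* 403, 2008.
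6. J.-Y. Girard. Linear logic. *Theoretical Computer Science* 50, 1987.
7. G. Guerrieri, L. Pellissier, L. Tortora de Falco. Computing connected proof(-structure)s from their Taylor expansion. *FSCD*, LIPIcs 52, 20:1–20:18, 2016.
8. G. Guerrieri, L. Pellissier, L. Tortora de Falco. Glueability of resource proof-structures: inverting the Taylor expansion. *CSL*, LIPIcs 152, 24:1–24:18, 2020. Long version: arXiv:1910.07936.
9. G. Guerrieri, L. Pellissier, L. Tortora de Falco. Gluing resource proof-structures: inhabitation and inverting the Taylor expansion. *Logical Methods in Computer Science* 18(2), 4:1–4:46, 2022.
10. J. M. E. Hyland, C.-H. L. Ong. On full abstraction for PCF: I, II, and III. *Information and Computation* 163, 2000.
11. E. Kerinec, G. Manzonetto, M. Pagani. Revisiting call-by-value Böhm trees in light of their Taylor expansion. arXiv:1809.02659.
12. F. Lamarche. Proof nets for intuitionistic linear logic: essential nets. Research report, INRIA, 2008.
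13. M. Pagani, C. Tasson. The inverse Taylor expansion problem in linear logic. *LICS*, 222–231, 2009.
14. C. Tasson. *Sémantiques et syntaxes vectorielles de la logique linéaire*. PhD thesis, Université Paris Diderot, 2009.

# Technical Appendix

## A Proof of optimality (Theorem 19, $3\Rightarrow1$)

Let $R\in\mathcal C$ be non-rooted and let $n\ge1$. We construct $\rho_0,\dots,\rho_n\in\mathcal T(\mathcal C)$ that are not glueable, although any $n$ of them are.

**The unreachable part.** Choose a minimal level $x$ whose layer is not contained in $N(x)$. If $x=\ast$, we may assume that $R$ has a conclusion. Otherwise graft once anywhere: $N(\ast)$ then consists of the new $?$-cell alone, so it still misses part of the layer.

Let $U\ne\emptyset$ be the set of cells of level $x$ outside $N(x)$. No cell of $U$ is an entry of $x$, and no step leads from $N(x)$ to $U$. With (B2) and (B3), this gives:

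- **(U1)** every output of a cell of $U$ ends in $U$ or in a $?$-cell of level $\le x$;
- **(U2)** every edge entering $U$ from outside has a source of level $>x$.

Some cell of $U$ has an output, because the sources of the inputs of a cut in $U$ also belong to $U$. Let $e$ be such an output. Let $d$ be the edge $x$ if $x\ne\ast$, and a conclusion if $x=\ast$.

**Two members of $\mathcal C$.** Graft $n+1$ times on $d$, creating probes $b_0,\dots,b_n$. Then graft on $e$, and let $e'$ be the new edge leaving the former source of $e$. Finally graft once more:

- on $e$, to obtain $R^+$;
- or on $e'$, to obtain $R^-$.

Both $R^+$ and $R^-$ belong to $\mathcal C$, and they have the same type. In $R^\pm$, let $U^\pm$ consist of $U$ and the cells $a,m,b,m'$ of the last two grafts. Then $U^\pm$ satisfies (U1) and (U2).

Let $K$ consist of the cells of level $\le x$ outside $U^\pm$, with their outputs. It is the same for both signs. By (U1) and (U2) it is a module with the conclusions of $R^\pm$. It inherits a boxing whose tree is the branch leading to $x$.

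This boxing is rooted, by the minimality of $x$, the definition of $U$, and the reachability of the cells grafted on $d$. So $K$ is a view without anchors. It contains $b_0,\dots,b_n$.

**The approximants.** For $I\subseteq\{0,\dots,n\}$, expand $R^\pm$ by taking one copy of each layer of level $\le x$, one copy of the box of $b_i$ for each $i\in I$, and nothing else. Call the result $K[U^\pm,I]$. It consists of $K$, the cells of $U^\pm$ with their outputs, and a $\mathbf 1$-cell above each $b_i$ with $i\in I$. Put
$$\rho_0=K[U^+,\{1,\dots,n\}],\qquad \rho_i=K[U^-,\{0,i\}]\quad(1\le i\le n).$$

**Any $n$ of them are glueable.** First, $\rho_1,\dots,\rho_n\in\mathcal T(R^-)$.

Now fix $j\ge1$. Starting from $K$, give each $b_i$ a box containing a $\mathbf 1$-cell. Add $U^+$ to the layer inside $b_j$, and a disjoint copy of $U^-$ to the layer inside $b_0$. Their outputs towards $K$ keep their targets. Fill all the $!$-cells that have no input.

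By (U1) and (U2), the result $S_j$ is a MELL proof-structure. Expand it by taking one copy of each layer of level $\le x$ and of the layers inside the $b_i$ with $i\in I$, and nothing else.

- If $j\in I$ and $0\notin I$, we obtain $K[U^+,I]$.
- If $0\in I$ and $j\notin I$, we obtain $K[U^-,I]$.

Hence $\rho_i\in\mathcal T(S_j)$ for all $i\ne j$.

**All of them together are not glueable.** In any module of the type of $R^\pm$, let $w$ and $w'$ be the sources of the next-to-last and the last conclusion. Call an axiom *marked* if:

- one of its outputs is the right input of a $\otimes$-cell from which two forward steps lead to $w$;
- the other is the left input of a $\otimes$-cell from which two forward steps lead to $w'$.

In $R^\pm$, the only candidate is the axiom of the next-to-last graft. It is marked in $R^+$. It is not marked in $R^-$, where its other output is $e$, whose target is a cell of $R$.

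A cell of an expansion is marked if and only if its projection is. This follows from Lemma 7.2, since $w$ and $w'$ have level $\ast$ and so have one copy each. Thus $\rho_0$ has a marked axiom, and $\rho_1,\dots,\rho_n$ have none.

Suppose that all the $\rho_i$ lie in $\mathcal T(S)$, with projections $p_i$. By Lemma 11, the $p_i$ agree on $K$. Write the marked axiom of $\rho_0$ as $(z,s)$, where $z$ is a marked axiom of $S$ and $s$ is a level of $\rho_0$. The level of $z$ in $S$ is $p_0(s)$.

We claim that $p_0(s)=p_i(s')$ for some $i\ge1$ and some level $s'$ of $\rho_i$.

- If $s$ is a level of $K$, take $i=1$ and $s'=s$.
- Otherwise $s$ is the input of some $b_i$ with $i\ge1$. Take for $s'$ the input of $b_i$ in $\rho_i$. The cell $p_0(b_i)=p_i(b_i)$ has only one input, so $p_0(s)=p_i(s')$.

By Definition 3, $(z,s')$ is then a cell of $\rho_i$. It is marked, a contradiction.

Since $n$ is arbitrary, $\mathcal T(\mathcal C)$ is not $k$-coherent for any $k$. ∎
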